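\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Equitable total colourings with $\Delta+12$ colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A total colouring of a graph gives colours to its vertices and edges so that any two which are adjacent or incident are coloured differently. It is equitable if the sizes of any two colour classes differ by at most one. Fu conjectured in 1994 that a graph with maximum degree $\Delta$ has an equitable total $k$-colouring whenever it has a total $k$-colouring and $k\geq\Delta+2$, and Wang conjectured that $\Delta+2$ colours always suffice. For arbitrary graphs, the available upper bounds have been close to $2\Delta$. Here both conjectures are proved up to an additive constant: every graph has an equitable total $k$-colouring for every $k\geq\Delta+12$.
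\end{abstract}

\section{Preliminaries}

\subsection{Definitions}

All graphs are finite and simple. The \emph{elements} of a graph $G=(V,E)$ are the members of $V\cup E$. Two elements \emph{conflict} if they are adjacent vertices, edges with a common end, or an edge and one of its ends. A set of elements is \emph{stable} if no two of them conflict. Thus a stable set consists of a matching together with an independent set of vertices not covered by that matching.

A \emph{total $k$-colouring} of $G$ is a partition of $V\cup E$ into $k$ stable sets, called \emph{colour classes}, some of which may be empty. The least $k$ for which one exists is the \emph{total chromatic number} $\chi''(G)$.

\begin{definition}
A sequence of integers is \emph{balanced} if any two of its terms differ by at most one. A colouring of the vertices, of the edges, or of all the elements of a graph is \emph{equitable} if the sizes of its colour classes are balanced. The \emph{equitable total chromatic number} $\chi''_e(G)$ is the least $k$ for which $G$ has an equitable total $k$-colouring.
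\end{definition}

Write $\Delta(G)$ for the maximum degree of $G$. A vertex and the edges containing it conflict pairwise, and so $\chi''_e(G)\geq\chi''(G)\geq\Delta(G)+1$.

\subsection{Equitable vertex and edge colourings}

When only the vertices or only the edges are coloured, the classical bounds in terms of the maximum degree survive the requirement that the colouring be equitable. Hajnal and Szemer\'edi \cite{HS70} proved that $G$ has an equitable proper vertex $k$-colouring for each $k\geq\Delta(G)+1$; a short proof was given by Kierstead and Kostochka \cite{KK08}. The same statement for edge colourings follows from Vizing's theorem \cite{V64} by exchanging colours along alternating paths (see McDiarmid \cite{M72}), and de Werra \cite{W85} observed that such exchanges balance a proper colouring of any claw-free graph.

A total colouring of $G$ is a proper vertex colouring of the \emph{total graph}, in which two elements of $G$ are joined when they conflict. The total graph need not be claw-free, and its maximum degree is $2\Delta(G)$. The theorem of Hajnal and Szemer\'edi therefore gives an equitable total $k$-colouring when
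\begin{equation}\label{E:old}
k\geq 2\Delta(G)+1.
\end{equation}
The conjecture of Chen, Lih and Wu \cite{CLW94}, a proof of which has recently appeared \cite{CLW26}, lowers this by at most one. No better bound valid for all graphs seems to have been known.

\subsection{Total colourings}

Behzad \cite{B65} and Vizing \cite{V68} conjectured that $\chi''(G)\leq\Delta(G)+2$. Molloy and Reed \cite{MR98} proved this up to an additive constant. Recently, Chen, Folz and Shan \cite{CFS26} proved the conjecture for graphs of sufficiently large maximum degree, and showed that $\chi''(G)\leq\Delta(G)+4$ for all graphs. These theorems say nothing about the sizes of the colour classes.

Equitable total colourings were introduced by Fu \cite{F94}, who posed what is now called the Equitable Total Colouring Conjecture.

\begin{conjecture}\label{C:Fu}
Every graph $G$ has an equitable total $k$-colouring for each $k\geq\max\{\chi''(G),\Delta(G)+2\}$.
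\end{conjecture}

Fu verified this for trees, complete bipartite graphs, complete multipartite graphs of odd order and certain split graphs, and gave examples showing that the term $\Delta(G)+2$ cannot be omitted. Wang \cite{W02} proved the following statement for graphs of maximum degree three and conjectured it in general.

\begin{conjecture}\label{C:Wang}
Every graph $G$ satisfies $\chi''_e(G)\leq\Delta(G)+2$.
\end{conjecture}

Later work has dealt with particular families, such as joins, products of cycles and coronas. References, together with a list version of Conjecture~\ref{C:Fu}, are given by Kaul, Mudrock and Pelsmajer \cite{KMP18}.

\subsection{Results}

The main result removes the factor $2$ from (\ref{E:old}), with no restriction on the graph.

\begin{theorem}\label{T:main}
Every graph $G$ has an equitable total $k$-colouring for each $k\geq\Delta(G)+12$. In particular,
\[
\chi''_e(G)\leq\Delta(G)+12.
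\]
\end{theorem}

Thus, for every graph, Conjecture~\ref{C:Fu} holds for all but at most ten values of $k$, and the bound in Conjecture~\ref{C:Wang} is correct to within ten colours. The values $\Delta(G)+2\leq k\leq\Delta(G)+11$ remain open, so the exact conjectures are not proved here. Fewer colours are needed when the graph is close to regular.

\begin{theorem}\label{T:regular}
If the average degree of $G$ is at least $(4\Delta(G)+14)/5$, then $G$ has an equitable total $k$-colouring for each $k\geq\Delta(G)+6$. This applies to every regular graph of degree at least $14$.
\end{theorem}

In the proofs, the vertices and the edges are first coloured separately, with a few colours held back. Conflicts are removed by transferring a subgraph of bounded degree to these spare colours. The device of recolouring such a subgraph with a constant number of new colours was used by Molloy and Reed \cite{MR98} and, for adjacent vertex distinguishing colourings, by Hatami \cite{H05} and by Coker and Johannson \cite{CJ12}. Here it is carried out so that no other class falls below a prescribed size. Classes that are too large then pass edges to the spare colours. The spare classes are still too small at this point, and they are completed from classes that were deliberately made too large.

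Section~\ref{S:tools} collects some balancing tools. Section~\ref{S:sizes} shows how a vertex colouring and an edge colouring are combined into classes of prescribed sizes. Section~\ref{S:dense} treats graphs of high average degree, where the edges alone can bring each class up to its required size. Section~\ref{S:sparse} treats graphs of low average degree, where vertices have to make up the difference. Theorems~\ref{T:main} and~\ref{T:regular} are deduced in Section~\ref{S:proof}.

The following notation is fixed from now on. The graph $G=(V,E)$ has $n$ vertices, $m$ edges, $N=n+m$ elements and maximum degree $\Delta$. The set $\{1,\ldots,q\}$ is written $[q]$. For a matching $M$, the set of vertices that it covers is $V(M)$. For $A\subseteq V$, the set of vertices with a neighbour in $A$ is $\Gamma(A)$.

\begin{definition}
Given $k$, let $\tau_1\geq\cdots\geq\tau_k$ be the balanced sequence with sum $N$, and set $T=\lfloor N/k\rfloor$.
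\end{definition}

Each $\tau_i$ is $T$ or $T+1$, and a total $k$-colouring whose classes all have size $T$ or $T+1$ is equitable. Since $N\geq2\Delta+1$, it follows that $T\geq1$ whenever $k\leq2\Delta$.

\section{Balancing tools}\label{S:tools}

The only external results required are the two theorems below, due to Vizing \cite{V64} and to Hajnal and Szemer\'edi \cite{HS70} respectively.

\begin{theorem}\label{T:Vizing}
The edges of any graph $H$ can be partitioned into $\Delta(H)+1$ matchings.
\end{theorem}

\begin{theorem}\label{T:HS}
For any graph $H$ and any $q\geq\Delta(H)+1$, the vertices of $H$ can be partitioned into $q$ independent sets of balanced sizes.
\end{theorem}

The $i$th term of the non-increasing balanced sequence with $q$ terms and sum $s$ is $\lceil(s-i+1)/q\rceil$. This formula gives the following comparison.

\begin{lemma}\label{L:compare}
If $(x_i)$ and $(y_i)$ are non-increasing balanced sequences of the same length and $\sum x_i\leq\sum y_i$, then the sequence $(y_i-x_i)$ is non-negative and balanced.
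\end{lemma}

The next lemma is the usual exchange argument \cite{M72,W85}, in the form needed for stable sets.

\begin{lemma}\label{L:exchange}
In any graph $H$, the following hold.
\begin{enumerate}[(a)]
\item If $M$ and $R$ are disjoint matchings with $|M|>|R|$, then $M\cup R$ can be partitioned into matchings $M'$ and $R'$ with $|M'|=|M|-1$ and $V(M')\subseteq V(M)$.
\item If $S_1,\ldots,S_r$ are disjoint stable sets and the vertices belonging to their union form an independent set, then this union can be partitioned into $r$ stable sets of balanced sizes.
\item For $q\geq\Delta(H)+1$, the edges of $H$ can be partitioned into $q$ matchings of balanced sizes.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), some component of $M\cup R$ is a path whose first and last edges are in $M$. Every vertex of this path is covered by $M$. Interchange the two matchings along it.

For (b), suppose that $|S_1|\geq|S_2|+2$, and consider the bipartite subgraph of the total graph induced by $S_1\cup S_2$. An edge in one of these sets conflicts with at most two elements of the other, one at each end. A vertex in one of them conflicts with at most one edge and no vertex of the other. The components are therefore paths and even cycles, and some component has exactly one more element in $S_1$ than in $S_2$. Interchanging the two sets on that component decreases $\sum|S_i|^2$. Repeat until the sizes are balanced.

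Part (c) follows from (b) and Theorem~\ref{T:Vizing}.
\end{proof}

The last tool uses the idea of moving vertices along a chain of colour classes, as in the proof of Theorem~\ref{T:HS} given in \cite{KK08}.

\begin{lemma}\label{L:augment}
Let $U,B_1,\ldots,B_q\subseteq V$ and let $a_1,\ldots,a_q$ be non-negative integers. Choose disjoint independent sets $A_i\subseteq U\setminus B_i$ with $|A_i|\leq a_i$ so that $\sum|A_i|$ is as large as possible. Then there is a set $X\subseteq[q]$ such that $|A_i|=a_i$ for all $i\notin X$, and the set $Y=U\setminus\bigcup_{i\in X}A_i$ satisfies
\[
Y\subseteq B_i\cup\Gamma(A_i)\qquad\text{for all } i\in X.
\]
\end{lemma}

\begin{proof}
Say that a vertex \emph{fits} $i$ if it lies outside $B_i\cup\Gamma(A_i)$. Form a directed graph on $[q]$ with an arc from $h$ to $i\neq h$ whenever some vertex of $A_h$ fits $i$. Let $X$ be the set of indices from which a directed path, possibly of length zero, leads to an index $i$ with $|A_i|<a_i$.

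Suppose that some $v\in Y$ fits $i_0\in X$. If $v\in A_h$, then $h\notin X$ although there is an arc from $h$ to $i_0$, which is impossible. Hence $v$ lies in none of the sets $A_h$. Take a directed path $i_0,\ldots,i_r$ with $|A_{i_r}|<a_{i_r}$. Simultaneously add $v$ to $A_{i_0}$ and, for each $\ell<r$, move a vertex that fits $i_{\ell+1}$ from $A_{i_\ell}$ to $A_{i_{\ell+1}}$. Each set receives at most one vertex, which fits it, and only $A_{i_r}$ changes in size. This contradicts the maximality of $\sum|A_i|$.
\end{proof}

\section{Colour classes of prescribed sizes}\label{S:sizes}

In this section, a vertex colouring and an edge colouring are given. They may conflict with each other, and only the edges are recoloured.

\begin{proposition}\label{P:sizes}
Let $V_1,\ldots,V_q$ be disjoint independent sets and $M_1,\ldots,M_q$ be disjoint matchings in $G$. Let $j\geq4$ and $t_1,\ldots,t_q$ be integers, and set $Q=\sum_{i=1}^q(|V_i|+|M_i|-t_i)$. Suppose that for every $i\in[q]$,
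\begin{enumerate}[(a)]
\item $|M_i|+|V_i\setminus V(M_i)|\geq t_i$, and
\item $t_i-|V_i|\geq\lfloor(Q-1)/j\rfloor$.
\end{enumerate}
Then $\bigcup_{i=1}^q(V_i\cup M_i)$ can be partitioned into $q$ stable sets of sizes $t_1,\ldots,t_q$ and $j$ matchings whose sizes are balanced and have sum $Q$.
\end{proposition}

The conflicts are removed by the lemma below. Apart from the bound on the sizes, its conclusion is known: Chen, Folz and Shan \cite[Theorem 1.5]{CFS26} show that three further matchings suffice, improving a result of Peng and Wu, cited there, with five. Since the bound on the sizes is essential here, a complete proof is given.

\begin{lemma}\label{L:conflicts}
Let $V_1,\ldots,V_q$ be disjoint sets of vertices and $M_1,\ldots,M_q$ be disjoint matchings. Then $\bigcup M_i$ can be partitioned into matchings $M'_1,\ldots,M'_q$ and four further matchings so that, for every $i\in[q]$,
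\[
V_i\cap V(M'_i)=\emptyset\quad\text{and}\quad |M'_i|\geq|M_i|-|V_i\cap V(M_i)|.
\]
\end{lemma}

\begin{proof}
The matchings $M'_i$ are constructed in stages $i=1,\ldots,q$. A set $R$ of oriented edges, initially empty, is maintained so that at the start of stage $i$,
\begin{itemize}
\item every vertex has in-degree at most $2$ and out-degree at most $1$ in $R$, and
\item every arc of $R$ has its tail in $V_1\cup\cdots\cup V_{i-1}$.
\end{itemize}

During stage $i$, call the arcs present at its start \emph{old} and those created during it \emph{new}. Begin with $M=M_i$ and consider the vertices $v\in V_i$ one at a time. If $v$ is not covered by the current matching $M$, do nothing. Otherwise, remove the edge $vx$ from $M$ and put it into $R$ as a new arc from $v$ to $x$. Now $x$ is not covered by $M$, and it is the only vertex that can have in-degree $3$. As long as it does, perform the following step.

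\begin{quote}
Choose an old arc from some vertex $y$ to $x$. If $M$ has an edge $yz$, remove it from $M$ and put it into $R$ as a new arc from $y$ to $z$. In either case, move the edge $xy$ from $R$ to $M$. If $z$ exists, continue with $z$ in place of $x$; otherwise stop.
\end{quote}

The old arc required by this step exists because of the following claim.

\medskip
\noindent\emph{Claim:} At most two new arcs enter any vertex $x$.

\medskip
\noindent\emph{Proof of Claim:} Consider a new arc from $w$ to $x$. The edge $wx$ was taken from $M$, so either it belongs to $M_i$ or it was previously an old arc. Suppose that it was an old arc directed from $w$ to $x$. Then $w\notin V_i$, so a new arc leaving $w$ can be created only in the step that removes the unique old arc leaving $w$. In that step the new arc and the old arc are different edges, a contradiction. Hence $wx$ is either the edge of $M_i$ at $x$ or the old arc that left $x$. This proves the claim.

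\medskip
Each step removes an old arc, so the process ends. Throughout, $M$ is a matching and all out-degrees are at most $1$, since no old arc leaves $V_i$. When the steps for $v$ are over, all in-degrees are again at most $2$. Thus the conditions on $R$ hold at the start of the next stage. Let $M'_i$ be the matching $M$ at the end of stage $i$.

The only vertices that can become covered in a step are $y$, which is not in $V_i$, and $x$, which lost its edge immediately before. Consequently, if a vertex of $V_i$ is not covered by $M_i$, or has already been considered, then it is never covered later in the stage. It follows that $M'_i$ avoids $V_i$ and that the process is started for at most $|V_i\cap V(M_i)|$ vertices $v$. Each start decreases $|M|$ by one and no step decreases it, which gives the bound on $|M'_i|$.

After stage $q$, the edges of $R$ form a graph of maximum degree at most $3$. By Theorem~\ref{T:Vizing}, they can be partitioned into four matchings.
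\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sizes}]
Apply Lemma~\ref{L:conflicts}, and let $R_1,\ldots,R_j$ be the four further matchings together with $j-4$ empty ones. The sets $S_i=V_i\cup M'_i$ are stable, and $|S_i|\geq t_i$ by (a).

Suppose that $|S_i|>t_i$ for some $i$. Then $\sum_\ell|R_\ell|\leq Q-1$ and so, by (b), there is an $\ell$ with
\[
|R_\ell|\leq\lfloor(Q-1)/j\rfloor\leq t_i-|V_i|<|M'_i|.
\]
Applying Lemma~\ref{L:exchange}(a) to $M'_i$ and $R_\ell$ decreases $|S_i|$ by one and keeps $S_i$ stable. Repeat until $|S_i|=t_i$ for all $i$. Then $\sum_\ell|R_\ell|=Q$, and these matchings can be balanced by Lemma~\ref{L:exchange}(b).
\end{proof}

\section{Graphs of high average degree}\label{S:dense}

When $G$ has many edges, condition (a) of Proposition~\ref{P:sizes} can be met by the matchings alone. The vertex colouring is then free to be chosen equitable, which takes care of condition (b).

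\begin{proposition}\label{P:dense}
Let $j\geq4$ and $k$ be integers with $\Delta+1+j\leq k\leq2\Delta$. If $2k(n-1)\leq jN$, then $G$ has an equitable total $k$-colouring.
\end{proposition}

\begin{proof}
Set $q=k-j$, so that $q\geq\Delta+1>j$, and set $h=\lfloor(n-1)/q\rfloor$. By Theorem~\ref{T:HS}, partition $V$ into independent sets $V_1,\ldots,V_q$, each of size at most $\lceil n/q\rceil=h+1$. By Lemma~\ref{L:exchange}(c), partition $E$ into matchings $M_1,\ldots,M_q$ of balanced sizes, whose order will be chosen below. Write $N=kT+e$ with $0\leq e<k$. The hypothesis becomes
\begin{equation}\label{E:dense}
2(n-1)\leq jT+je/k.
\end{equation}

\noindent\textbf{Case 1}: $h=0$. Set $t_i=\tau_i$ for $i\in[q]$. In the notation of Proposition~\ref{P:sizes}, $Q=\tau_{q+1}+\cdots+\tau_k$, and so $jT\leq Q\leq j\tau_q$. Condition (b) holds, since
\[
t_i-|V_i|\geq\tau_q-1\geq\lfloor(Q-1)/j\rfloor.
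\]
By (\ref{E:dense}), $2(n-1)<j(T+1)\leq2jT$. Hence $n\leq jT\leq Q$ and $m\geq N-Q=\sum t_i$. By Lemma~\ref{L:compare}, the matchings can be ordered so that $|M_i|\geq t_i$ for every $i$, which gives condition (a). The partition provided by Proposition~\ref{P:sizes} is an equitable total $k$-colouring.

\medskip
\noindent\textbf{Case 2}: $h\geq1$. Now $j$ of the classes are given $h$ additional elements each. Set
\[
t_i=\begin{cases}
\tau_i &\text{if } 1\leq i\leq q-j,\\
\tau_{i+j}+h &\text{if } q-j<i\leq q.
\end{cases}
\]
With $p=q-j+1$, this gives $Q=\sum_{i=p}^q(\tau_i-h)\leq j(\tau_p-h)$. Every $t_i$ is at least $\tau_p$, so
\[
t_i-|V_i|\geq\tau_p-h-1\geq\lfloor(Q-1)/j\rfloor,
\]
and condition (b) holds.

For condition (a), the inequalities (\ref{E:dense}) and $n-1\geq qh$ give
\begin{equation}\label{E:edges}
m=qT+jT+e-n\geq q(T+h)+qe/k-1.
\end{equation}
If $e=0$, then $t_1\leq T+h-1$ and every other $t_i$ is at most $T+h$, while $m\geq q(T+h)-1$. If $e\geq1$, then exactly $e'=\max\{0,e-q\}$ of the $t_i$ equal $T+h+1$ and the others are at most $T+h$. In this case $qe/k>0$ and $qe/k>e-j>e-q$, so that $qe/k>e'$. As $m$ is an integer, (\ref{E:edges}) gives $m\geq q(T+h)+e'$. Either way, $(t_i)$ is bounded above, term by term, by a balanced sequence with sum at most $m$. By Lemma~\ref{L:compare}, the matchings can be ordered so that $|M_i|\geq t_i$ for every $i$.

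Proposition~\ref{P:sizes} now gives stable sets $S_1,\ldots,S_q$ with $|S_i|=t_i$, and $j$ matchings, each of size $T-h$ or $T-h+1$. Pair these matchings with $S_p,\ldots,S_q$. Each pair has between $2T$ and $2T+2$ elements, and its vertices form an independent set. By Lemma~\ref{L:exchange}(b), it can be replaced by two stable sets of size $T$ or $T+1$. The resulting colouring is equitable.
\end{proof}

\section{Graphs of low average degree}\label{S:sparse}

\begin{proposition}\label{P:sparse}
Let $\Delta+12\leq k\leq2\Delta$. If $2k(n-1)>11N$, then $G$ has an equitable total $k$-colouring.
\end{proposition}

These hypotheses are assumed throughout the section. Set
\[
q=k-5\quad\text{and}\quad P=\tau_{q+1}+\cdots+\tau_k.
\]
Then $\Delta\geq12$, $q\geq\Delta+7\geq19$ and $5T\leq P\leq5\tau_q$. Since $P\leq5N/k$, the hypothesis on $n$ gives
\begin{equation}\label{E:sparse}
10n>11P+10.
\end{equation}
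In particular $n>P$, and so
\begin{equation}\label{E:fewedges}
m<N-P=\tau_1+\cdots+\tau_q.
\end{equation}

There are three steps. One stable set is put aside, to be shared later with four spare colours. Each of $q$ matchings is then brought up to its required size with vertices that it does not cover. Lastly, the vertices left over are spread thinly among the same $q$ colours. If the matchings have about $\lambda$ edges each, then the second step needs about $3\lambda$ vertices to be left over, and the third step can accommodate that many. To make this exact, define
\[
f(1)=2\quad\text{and}\quad f(\lambda)=4\lfloor3\lambda/4\rfloor\ \text{ for integers }\lambda\geq2.
\]
This function is non-decreasing, and for every $\lambda\geq1$,
\begin{equation}\label{E:f}
\max\{2\lambda,\,3\lambda-3\}\leq f(\lambda)\leq3\lambda.
\end{equation}
For a stable set $S$, let $\lambda(S)=\lfloor|E\setminus S|/q\rfloor+1$.

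\begin{lemma}\label{L:aside}
There is a stable set $S$ with $|S|+f(\lambda(S))=P$.
\end{lemma}

\begin{proof}
Write $\Phi(S)=|S|+f(\lambda(S))$. By (\ref{E:fewedges}), $\lambda(\emptyset)\leq T+1$. Also $f(T+1)\leq5T$, by (\ref{E:f}) if $T\geq2$ and because $f(2)=4$ if $T=1$. Hence $\Phi(\emptyset)\leq P$.

Let $S^*$ consist of a maximal matching together with all the vertices that it does not cover. This set is stable. Adding an element to a subset of $S^*$ increases $\Phi$ by at most one, so it suffices to show that $\Phi(S^*)\geq P$.

Set $s=|S^*|$, $\lambda=\lambda(S^*)$ and $d=\tau_q-\lambda$. The matching in $S^*$ has $n-s$ edges, and so $n\leq2s$. Therefore
\[
q\tau_q+P\leq N\leq n+(n-s)+(q\lambda-1)\leq3s+q\lambda-1.
\]
Together with (\ref{E:sparse}), this gives the two inequalities
\begin{equation}\label{E:s}
3s\geq P+qd+1\quad\text{and}\quad 20s>11P+10.
\end{equation}

Suppose that $s+f(\lambda)\leq P-1$. Since $n\geq\Delta+1\geq13$, it follows that $s\geq7$, and hence $P\geq10$. By (\ref{E:f}), $f(\lambda)\geq3\tau_q-3d-3\geq3P/5-3d-3$, and so
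\[
s\leq2P/5+3d+2.
\]
Substituting this into the second inequality of (\ref{E:s}) gives $P<20d+10$, whence $d\geq1$. Substituting it into the first, with $q\geq19$, gives $P\geq50d-25$. These bounds force $d=1$ and $25\leq P\leq29$. But then $\tau_q\geq5$, so that $f(\lambda)\geq f(4)=12$ and $s\leq P-13$. The first inequality of (\ref{E:s}) now gives $3P-39\geq P+20$, contradicting $P\leq29$.
\end{proof}

Fix such a set $S$, and write
\[
F=S\cap E,\qquad U=V\setminus S,\qquad\lambda=\lambda(S),\qquad Q=f(\lambda)=P-|S|.
\]
By Lemma~\ref{L:exchange}(c), partition $E\setminus F$ into matchings $M_1,\ldots,M_q$, in non-increasing order of size, each with $\lambda-1$ or $\lambda$ edges. Set $a_i=\tau_i-|M_i|$ for $i\in[q]$. By (\ref{E:fewedges}) and Lemma~\ref{L:compare}, the sequence $(a_i)$ is non-negative and balanced. Counting the elements outside $S$ shows that
\begin{equation}\label{E:U}
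|U|=a_1+\cdots+a_q+Q.
\end{equation}
In what follows, adjacency and independence always refer to the whole graph $G$, including the matching $F$.

\begin{lemma}\label{L:fill}
There are disjoint independent sets $A_1,\ldots,A_q$ with $A_i\subseteq U\setminus V(M_i)$ and $|A_i|=a_i$ for every $i\in[q]$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:augment} with $B_i=V(M_i)$ to obtain sets $A_i$, $X$ and $Y$. Suppose that $|A_r|<a_r$ for some $r$, so that $r\in X$. Set $x=|X|$, $b=q-x$ and $a=\max_i a_i-1$. Then $|A_r|\leq a$, and $a_i\geq a$ for every $i$. By (\ref{E:U}),
\begin{equation}\label{E:Ylower}
|Y|\geq Q+1+\sum_{i\notin X}a_i\geq Q+1+ab.
\end{equation}
This will be compared with two upper bounds on $|Y|$.

First, $Y\subseteq V(M_r)\cup\Gamma(A_r)$, and so $|Y|\leq2\lambda+a\Delta$. By (\ref{E:f}) and (\ref{E:Ylower}),
\[
a(\Delta-b)\geq Q+1-2\lambda\geq\max\{1,\lambda-2\}.
\]
As $a\geq0$, both $a$ and $\Delta-b$ are at least $1$. Since $x\geq\Delta-b+7$, it follows that
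\begin{equation}\label{E:x}
x\geq8\quad\text{and}\quad a(x-1)\geq a(\Delta-b)+6\geq\lambda.
\end{equation}

Second, for each pair $(v,i)\in Y\times X$, choose as its \emph{witness} either the edge of $M_i$ at $v$ or an edge from $v$ to $A_i$. Since $F$ is a matching, for each $v$ at most one pair $(v,i)$ has its witness in $F$. Consider an edge $vw\in M_h$. If both ends are in $Y$, it can witness only $(v,h)$ and $(w,h)$. If only $v$ is in $Y$, it can witness only $(v,h)$ and the pair $(v,i)$, if any, with $w\in A_i$. So it witnesses at most two pairs if $h\in X$, and at most one if $h\notin X$. Thus
\[
(x-1)|Y|\leq2\lambda x+\lambda b.
\]
By (\ref{E:Ylower}) and (\ref{E:x}), the left-hand side is at least $(x-1)(Q+1)+\lambda b$. Therefore
\[
Q+1\leq\frac{2\lambda x}{x-1}\leq\frac{16\lambda}{7}.
\]
However, (\ref{E:f}) gives
\[
Q+1\geq\frac23(2\lambda+1)+\frac13(3\lambda-2)=\frac{7\lambda}{3}>\frac{16\lambda}{7},
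\]
a contradiction.
\end{proof}

The vertices of $U$ that are not yet coloured are placed next. They are allowed to conflict with edges.

\begin{lemma}\label{L:spread}
There is a partition of $U$ into independent sets $V_1,\ldots,V_q$ such that for every $i\in[q]$,
\[
|V_i\setminus V(M_i)|\geq a_i\quad\text{and}\quad\tau_i-|V_i|\geq\lfloor(Q-1)/4\rfloor.
\]
\end{lemma}

\begin{proof}
Take $A_1,\ldots,A_q$ from Lemma~\ref{L:fill} and set $Z=U\setminus\bigcup A_i$. By (\ref{E:U}), $|Z|=Q$.

\medskip
\noindent\textbf{Case 1}: $\lambda\geq2$. Set $c=\lceil\lambda/4\rceil$. Choose disjoint independent sets $Z_i\subseteq Z\setminus\Gamma(A_i)$ with $|Z_i|\leq c$ so that their union is as large as possible. Suppose that this union is not $Z$. By Lemma~\ref{L:augment}, there is a set $X\subseteq[q]$ such that $|Z_i|=c$ for $i\notin X$, and each vertex of $Y=Z\setminus\bigcup_{i\in X}Z_i$ has a neighbour in $A_i\cup Z_i$ for every $i\in X$. With $b=q-|X|$, it follows that $|Y|>cb$.

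Since $Y$ is non-empty, $|X|\leq\Delta$ and so $b\geq7$. Since $cb<Q\leq3\lambda\leq12c$, also $b\leq11$. Each vertex of $Y$ sends at least $q-b-1$ edges of $E\setminus F$ to $\bigcup_{i\in X}(A_i\cup Z_i)$, a set disjoint from $Y$. Hence
\[
cb(q-b-1)<|E\setminus F|\leq q\lambda\leq4cq.
\]
Thus $b(q-b-1)-4q<0$. But this expression is concave in $b$, and its values at $b=7$ and $b=11$ are $3q-56$ and $7q-132$, both positive for $q\geq19$. This contradiction shows that the sets $Z_i$ partition $Z$.

The sets $V_i=A_i\cup Z_i$ are therefore as required, since
\[
\tau_i-|V_i|=|M_i|-|Z_i|\geq\lambda-1-c=\lfloor3\lambda/4\rfloor-1=\lfloor(Q-1)/4\rfloor.
\]

\noindent\textbf{Case 2}: $\lambda=1$. Now $|Z|=Q=2$, and the second requirement is that $|V_i|\leq\tau_i$. Set $m'=|E\setminus F|$, so that $m'\geq\Delta-1\geq11$. Exactly $m'$ of the matchings $M_i$ consist of one edge, and the others are empty.

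Begin with $V_i=A_i$, and call $i$ \emph{open} while $|V_i|<\tau_i$. Initially, the open indices are those with $M_i\neq\emptyset$. The two remaining vertices are inserted one at a time. Before each insertion, at least $m'-1$ indices are open, and at most one index with $M_i\neq\emptyset$ is not.

Let $z$ be the vertex to be inserted. Since $q\geq\Delta+2$, there is an $i$ such that $z$ has no neighbour in $V_i$ and either $i$ is open or $M_i=\emptyset$. If $i$ is open, add $z$ to $V_i$. Otherwise $M_i=\emptyset$ and $|V_i|=\tau_i\geq1$. Take $w\in V_i$. The vertices $z$ and $w$ are not adjacent, so one of them, say $u$, lies in at most $m'/2$ edges of $E\setminus F$. If $u=w$, replace $w$ by $z$ in $V_i$. This keeps $V_i$ independent and, as $M_i=\emptyset$, affects neither requirement. The vertex $u$ is now the one to be inserted, and its degree in $G$ is at most $m'/2+1<m'-1$. Hence there is an open index $h$ such that $u$ has no neighbour in $V_h$, and $u$ can be added to $V_h$.
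\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sparse}]
Let $V_1,\ldots,V_q$ be given by Lemma~\ref{L:spread}. By (\ref{E:U}), $\sum_{i=1}^q(|V_i|+|M_i|-\tau_i)=Q$. The two inequalities in that lemma are conditions (a) and (b) of Proposition~\ref{P:sizes} for $j=4$ and $t_i=\tau_i$. The elements outside $S$ can therefore be partitioned into stable sets of sizes $\tau_1,\ldots,\tau_q$ and four matchings of total size $Q$.

These four matchings and $S$ are five disjoint stable sets with $P$ elements in all, and the vertices among these elements all belong to $S$. By Lemma~\ref{L:exchange}(b), they can be replaced by five stable sets of sizes $\tau_{q+1},\ldots,\tau_k$. This is an equitable total $k$-colouring.
\end{proof}

\section{Proofs of Theorems \ref{T:main} and \ref{T:regular}}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $k\geq\Delta+12$. If $k\geq2\Delta+1$, apply Theorem~\ref{T:HS} to the total graph. Otherwise, the colouring is given by Proposition~\ref{P:dense} with $j=11$ if $2k(n-1)\leq11N$, and by Proposition~\ref{P:sparse} if $2k(n-1)>11N$.
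\end{proof}

\begin{proof}[Proof of Theorem \ref{T:regular}]
As before, it may be assumed that $k\leq2\Delta$. Set $j=k-\Delta-1\geq5$, so that $k/j\leq(\Delta+6)/5$. The hypothesis on the average degree gives
\[
N\geq n\left(1+\frac{4\Delta+14}{10}\right)=\frac{2n(\Delta+6)}{5}\geq\frac{2nk}{j},
\]
and Proposition~\ref{P:dense} applies.
\end{proof}

In Section~\ref{S:sparse}, four of the twelve additional colours receive the edges displaced by Lemma~\ref{L:conflicts}, one is used for the set $S$, and seven provide the room needed in Lemmas~\ref{L:fill} and~\ref{L:spread}. Some of these can probably be saved. However, a constant smaller than $4$ in Theorem~\ref{T:main} would also improve the bound $\chi''(G)\leq\Delta(G)+4$ of \cite{CFS26} for ordinary total colourings of arbitrary graphs.

\end{document}
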